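\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\Fsp}{F^{\mathrm{sp}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title[Inhomogeneous transverse Ising chains]
{Conformal limits of fermionic observables in inhomogeneous
transverse Ising chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the FK- and spin-observables of the transverse-field Ising
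chain are s-holomorphic, in a weighted sense, for arbitrary positive
couplings and fields. We then determine exactly when the FK-observable
has the conformally covariant scaling limit of the homogeneous critical
chain: two explicit sequences of weights must obey a law of large
numbers. No bounds on the couplings and no rate of convergence are
needed. Under the same condition the spin-observable converges too.
As an application we characterize the stationary ergodic chains with
these limits.
\end{abstract}

\maketitle

\section{Introduction}

Conformal invariance of the critical planar Ising model was established
by means of fermionic observables \cite{Sm,CS}. Bj\"ornberg \cite{B}
constructed two such observables for the homogeneous critical
transverse-field Ising model (TFIM) in one dimension, called the FK- and
the spin-observable. He proved that they are s-holomorphic and predicted
their scaling limits. Li \cite{L} found the FK-observable independently
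and proved that it converges, and that the interface converges to
SLE$_{16/3}$. Li and Mahfouf \cite{LM} obtained the limits of the energy
and spin correlations of the same chain.

Here we allow the couplings to vary, and study the Hamiltonian
\begin{equation}\label{ham}
-\mathcal H=\sum_m J_m\sigma^{(3)}_m\sigma^{(3)}_{m+1}
+\sum_m h_m\sigma^{(1)}_m,\qquad J_m,h_m>0,
\end{equation}
where $\sigma^{(1)},\sigma^{(3)}$ are Pauli matrices. The physics
literature predicts several kinds of critical behaviour for such chains.
Independent disorder destroys the behaviour of the homogeneous chain
\cite{F}, while aperiodic couplings with bounded fluctuations
\cite{Lu,HGB} and some locally correlated disorder \cite{HLVV} preserve
it. We ask for which couplings the observables keep their conformally
covariant limits.

The answer is expressed through positive \emph{weights}
$(\delta_j)_{j\in\ZZ}$ solving
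\begin{equation}\label{weights}
h_m=\frac1{2\sqrt{\delta_{2m-1}\delta_{2m}}},\qquad
J_m=\frac1{2\sqrt{\delta_{2m}\delta_{2m+1}}}.
\end{equation}
Solutions always exist. They are unique up to multiplying the even
weights by a constant and dividing the odd ones by it. Place the sites
on the real line, and attach $\delta_{2m-1}$ and $\delta_{2m}$ to the
half-bonds on the left and right of site $m$. We call a sequence of
chains \emph{balanced} if, in every bounded interval, the sum of the
even weights and the sum of the odd weights both tend to the length of
the interval. Our main result is that balance is necessary and
sufficient for the FK-observable to have its conformal limit.

\subsection*{Outline and main contributions}
Section~\ref{graph-sec} describes the graphical representations, and
Section~\ref{shol-sec} develops the weighted s-holomorphic functions.
The key estimate there is Proposition~\ref{grad}. The results are as
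follows.
\begin{itemize}
\item Both observables are s-holomorphic for all positive couplings
(Theorems~\ref{fk-shol} and~\ref{sp-shol}). The main theorems of
\cite{B} concern the case $h_m\equiv J_m\equiv\mathrm{const}$.
\item For balanced chains both observables converge, in arbitrary
bounded simply connected domains (Theorems~\ref{fk-conv}
and~\ref{sp-conv}). The second statement appears to be new also for the
homogeneous chain. There it confirms the prediction of \cite{B} when the
boundary is flat near the normalization point.
\item Convergence of the FK-observable forces balance, wherever the
sites are placed (Theorem~\ref{nec}).
\item For stationary ergodic couplings, balance reduces to a coboundary
equation and a moment condition (Theorem~\ref{erg}). It holds for the
critical Fibonacci chain at any strength of modulation, and fails for
any nontrivial independent disorder.
\end{itemize}

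\subsection*{Bibliographical remark}
The closest classical results use Chelkak's s-embeddings \cite{C}. Our
weights play the role of the edge lengths of a layered s-embedding
(compare \cite{CHM} for periodic layers), and balance says that its
origami map tends to zero. Chelkak proved convergence of FK-observables
and interfaces on flat s-embeddings with bounded geometry. This has been
extended by Park to embeddings approximating maximal surfaces, and
Mahfouf has found the limits of fermionic correlators on very general
embeddings; see \cite{M} for both. The regularity theory for
s-embeddings assumes a non-degeneracy condition called Exp-Fat, and it
is not known whether this is needed even for crossing estimates
\cite{CW}. It is not available in continuous time, where every tile is
degenerate, and we assume no substitute for it. Perturbative results
include \cite{GM} on weak quasi-periodic modulation and \cite{O} on weak
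disorder which is independent in both directions.

Our Proposition~\ref{comp} is the continuous-time form of a comparison
principle due to Park, which appears in \cite{C}. Other borrowed ideas
are credited where they are used.

\section{Graphical representations of the TFIM}\label{graph-sec}

\subsection{Lines, columns and balance}
Write $z=x+it$ and let $\DD(z,r)$ denote an open disc. Put $g_{2m}=h_m$
and $g_{2m+1}=J_m$, so that \eqref{weights} reads
$g_k=1/(2\sqrt{\delta_{k-1}\delta_k})$.

Fix an increasing sequence $(x_k)_{k\in\ZZ}$, unbounded in both
directions. \emph{Line $k$} is $x_k+i\RR$. It is \emph{black} for even
$k$ and \emph{white} for odd $k$, and its points are called
\emph{vertices}. \emph{Column $j$} is the strip between lines $j$ and
$j+1$. It is an \emph{up-column} for even $j$ and a \emph{down-column}
for odd $j$.

Define continuous functions $\mu,\nu$ on $\RR$, vanishing at $0$ and
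affine across each column, as follows. Across an up-column $j$ the
function $\mu$ increases by $\delta_j$ and $\nu$ is constant. Across a
down-column $j$ their roles are exchanged.

For scaling limits, the couplings, weights and positions all depend on
an index $n\to\infty$, which we often suppress.

\begin{definition}
The sequence is \emph{balanced} if $\mu_n(x)\to x$ and $\nu_n(x)\to x$
for every $x\in\RR$.
\end{definition}

The convergence is then locally uniform, and the widths of the columns
tend to zero locally uniformly. The \emph{homogeneous case} is
$\delta_j=\delta\to0$ and $x_k=k\delta/2$.

\subsection{FK-representation}
We refer to \cite{B,I} for the derivation of the representations from
\eqref{ham}. In a bounded region, a configuration
$\xi=\xi^\bullet\cup\xi^\circ$ consists of \emph{cuts} $\xi^\bullet$ on
black lines and \emph{bridges} $\xi^\circ$ on white lines. A cut severs
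its line, and a bridge joins the two neighbouring black lines.

Let the resulting graph have $k(\xi)$ components and $c(\xi)$
independent cycles, and let $L(\xi)$ be the number of loops separating
its components from those of the dual. Up to additive constants, Euler's
formula gives $c=k+|\xi^\circ|-|\xi^\bullet|$ and $L=k+c$. So the FK-law
$\hat\EE$ has three equivalent descriptions as a weighted Poisson
process:
\begin{equation}\label{three}
\begin{array}{c|ccc}
\text{rates of cuts, bridges}&h_m,\ 2J_m&\sqrt2h_m,\ \sqrt2J_m&2h_m,\ J_m\\
\hline
\text{weight}&2^{k(\xi)}&(\sqrt2)^{L(\xi)}&2^{c(\xi)}
\end{array}
\end{equation}

\subsection{Random-parity representation}
Here there are no cuts, and bridges have rates $J_m$. Given two black
vertices, called sources, consider $\{0,1\}$-valued labellings $\eta$ of
the black lines which start and end with $0$ at the boundary and switch
exactly at sources and at ends of bridges. There is at most one such
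labelling. Its weight is $\exp(-2\int h\eta)$, where the integral runs
over the black lines and $h=h_m$ on line $2m$. The bridges and the set
$\{\eta=1\}$ form disjoint loops together with a path between the
sources.

\section{S-holomorphic functions}\label{shol-sec}

\subsection{Discrete domains}
A \emph{discrete domain} $\Om$ is a Jordan domain bounded by finitely
many horizontal segments and segments of lines. We also allow one
\emph{slit}, which starts on a vertical side, crosses one column
horizontally and ends in the interior. Its two sides count as different
parts of $\partial\Om$. Each column meets $\Om$ in finitely many
rectangles.

A \emph{cap} is a horizontal piece of $\partial\Om$ crossing two
adjacent columns. Its colour is that of its endpoints, and its
\emph{centre} is the vertex between them.

\subsection{S-holomorphic functions}
We always write $F=e^{-i\pi/4}(u+iv)$ with $u,v$ real, and use a dot for
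$\partial/\partial t$.

\begin{definition}\label{shol-def}
A bounded function $F$ is \emph{s-holomorphic} in $\Om$ if the following
hold. In each rectangle of an up-column $j$, the function $u$ is a
Lipschitz function $f_j(t)$ of $t$ alone. The same is true of $v$ in
down-columns. At all but finitely many heights, $F$ is continuous in $x$
and, within columns,
\begin{equation}\label{CR}
\partial_xu=\nu'\dot v,\qquad \partial_xv=-\mu'\dot u.
\end{equation}
\end{definition}

Thus $u$ is affine across down-columns, $v$ is affine across up-columns,
and \eqref{CR} says that
\begin{equation}\label{ode}
\delta_j\dot f_j=(-1)^{j+1}(f_{j+1}-f_{j-1}).
\end{equation}
Next to a vertical side of $\Om$, the missing term stands for the
boundary value of $u$ or $v$. In the homogeneous case, the restriction
of $F$ to the lines is s-holomorphic in the sense of \cite{B}. Constants
are s-holomorphic, and so is
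\begin{equation}\label{linear}
u=t+\nu(x),\qquad v=t-\mu(x).
\end{equation}

\begin{proposition}
If $F$ is s-holomorphic in $\Om$, there is a continuous function
$H=H[F]$ on $\ol\Om$, unique up to a constant, with
\begin{equation}\label{dH}
dH=v^2\,d\nu-u^2\,d\mu+2uv\,dt.
\end{equation}
It is affine across each column $j$, and its value on the black side
exceeds that on the white side by $\delta_jf_j^2$.
\end{proposition}

\begin{proof}
The prescribed increment across column $j$ is
$(-1)^{j+1}\delta_jf_j^2$. By \eqref{ode} its derivative is
$2f_jf_{j+1}-2f_{j-1}f_j$, the difference between the values of $2uv$ on
the two sides. The same holds for a part of the column, by linearity. So
the form is closed, and $\Om$ is simply connected.
\end{proof}

We will use three symmetries, each of which preserves balance. The first
is translation by a bounded amount. The second is dilation by a fixed
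factor, which multiplies the weights and $H$ by that factor. The third
is reflection in a vertical axis, keeping the colours. It exchanges the
two types of column, exchanges $u$ and $v$, and preserves $H$.

Under balance, for fixed matrices $N_1,N_2$ and convergent initial data,
\begin{equation}\label{hom}
\text{solutions of }dY=(N_1\,d\mu_n+N_2\,d\nu_n)Y
\text{ tend to those of }Y'=(N_1+N_2)Y,
\end{equation}
locally uniformly. Indeed, in the expansion in iterated integrals each
term converges, and the $k$th term is bounded by $C^k/k!$.

\begin{lemma}\label{approx}
Assume balance. Let $P$ be holomorphic in a simply connected domain $S$,
and let $K\subset S$ be compact. There are functions $B_n$,
s-holomorphic in every discrete domain, with $H[B_n]\to\Im\int P^2\,dz$
uniformly on $K$.
\end{lemma}

\begin{proof}
By Runge's theorem and a diagonal argument we may take $P$ to be a
polynomial. Solve \eqref{CR} as an ordinary differential equation in $x$
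for polynomials in $t$ of degree at most $\deg P$, starting from $P$ at
$x=0$. By \eqref{hom}, the solutions $B_n$ tend to $P$. Now use
\eqref{dH} and the identity $\Im(F^2dz)=(v^2-u^2)\,dx+2uv\,dt$.
\end{proof}

\subsection{Comparison}
This subsection does not use balance.

\begin{proposition}\label{comp}
Let $F$ and $B$ be s-holomorphic in $\Om$ and put $D=H[F]-H[B]$. Then
$\max_{\ol G}D=\max_{\partial G}D$ for every open $G\subseteq\Om$.
Consequently, if $A$ is a component of $\{z\in\ol\Om:D(z)>c\}$, the
maximum of $D$ on $A$ is attained on $\partial\Om$. The same statements
hold for $-D$.
\end{proposition}

\begin{proof}
Let $(u,v)$ and $(\tilde u,\tilde v)$ be the components of $F$ and $B$.
Suppose that $D$ has a local maximum at a vertex in $\Om$. The vertical
derivative gives $uv=\tilde u\tilde v$ there. The two horizontal
derivatives give $(u^2-\tilde u^2)(v^2-\tilde v^2)\ge0$. Since
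\[
(u^2-\tilde u^2)(v^2-\tilde v^2)
=(uv-\tilde u\tilde v)^2-(u\tilde v-\tilde uv)^2,
\]
we get $u\tilde v=\tilde uv$, and therefore
\[
(u-\tilde u)(v+\tilde v)=(u+\tilde u)(v-\tilde v)=0.
\]
So $(u,v,\tilde u,\tilde v)$ lies in a fixed union of four
two-dimensional planes in $\RR^4$.

The values of this vector at the vertices form finitely many Lipschitz
curves, and almost every translate of these curves misses the planes.
Hence, after adding arbitrarily small constants to $F$ and $B$, there is
no local maximum at a vertex in $\Om$. If the maximum over $\ol G$ is
attained at a point of $G$ inside a column, then $D$ is constant across
the column at that height, so the maximum is also attained on
$\partial G$ or at a vertex in $G$. This proves the first claim for the
perturbed functions, and we let the constants tend to zero. For the
second claim take $G=A\cap\Om$, and for the last exchange $F$ and $B$.
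\end{proof}

We say that $F$ \emph{fits} a white cap if the inward derivative of
$H[F]$ at its centre is nonnegative. It fits a black cap if this
derivative is nonpositive.

\begin{lemma}\label{cap}
If the maximum of $D$ on $A$ is attained on a white cap which $F$ fits,
then $A$ contains an endpoint of that cap. The same holds for $-D$ and
black caps.
\end{lemma}

\begin{proof}
As $D$ is affine on each half of the cap, the only other possibility is
that $D$ decreases strictly from the centre in both horizontal
directions. Then $|u|>|\tilde u|$ and $|v|>|\tilde v|$ at the centre.
The inward derivative of $D$ there is at least
$2|uv|-2|\tilde u\tilde v|>0$, a contradiction. For black caps all signs
are reversed.
\end{proof}

\subsection{Regularity}
Balance gives no information on small scales, so we cannot argue by
induction over scales. Instead we count the sectors at a saddle point of
the difference between $H$ and an explicit solution. This idea comes
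from the work of Finn and Osserman on minimal surfaces \cite{FO}.

\begin{proposition}\label{grad}
Assume balance, and fix a compact $K\subset\CC$ and $r>0$. For all large
$n$, all $z\in K$, and all $F$ which are s-holomorphic in a domain
containing $\ol{\DD(z,r)}$, the function $H=H[F]$ satisfies
\begin{equation}\label{grad-eq}
|F(z)|^2\le\frac{800}{r}\Big(H(z)-\inf_{\DD(z,r)}H\Big).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that \eqref{grad-eq} fails along a subsequence. Moving $z$
slightly and adding a small constant to $F$, we may assume that $z$ is
not a vertex and that $u(z)v(z)\ne0$. By the symmetries we may assume
that $r=2$, $\Re z=\frac1{20}$ and $|v(z)|\le|u(z)|$. We remain free to
translate $F$ and $z$ vertically.

\emph{Step 1: a solution with one singular point.}
Take white lines $p,q$ with $x_p\to0$ and $x_q\to\ell>2$. With
$f_{p-1}=f_q=0$, write \eqref{ode} as $\dot f=Mf$ for
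$f=(f_p,\dots,f_{q-1})$. The matrix $M$ is self-adjoint for the inner
product with weights $\delta_j$, and it exchanges even and odd
coordinates. Let $e_p$ be the first basis vector, and define an
s-holomorphic function $B$ by
\[
f(t)=-\frac{\pi}{\delta_p}\,
\frac{e^{(t-\pi/2)M}}{2\cosh(\pi M/2)}\,e_p\quad(0<t<\pi),
\qquad f(t+\pi)=-f(t).
\]
Then
\[
f(0\pm)=-\frac{\pi}{2\delta_p}\big(\pm1-\tanh(\pi M/2)\big)e_p.
\]
So only $f_p$ jumps at $t=0$, and since $\tanh$ is odd, it merely
changes sign. Thus for $|t|<\pi$ the function $B$ is s-holomorphic off
the slit $[x_p,x_{p+1}]$, and $H[B]$ is continuous across the slit and
constant on line $p$. Since $\cosh$ is even, $f_j(\pm\pi/2)=0$ for even
$j$. Hence $H[B]$ is nondecreasing in $x$ along $t=\pm\pi/2$.

We now find the limit of $B$. In \eqref{ode}, the jumps of $f_p$ amount
to replacing $f_{p-1}=0$ by the distribution $2\sum_k\cos kt$, summed
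over odd $k\ge1$. So the components of $B$ have the Fourier series
\[
\tilde u=2\sum_kU_k(x)\cos kt,\qquad \tilde v=-2\sum_kV_k(x)\sin kt,
\]
where
\[
dU_k=-kV_k\,d\nu,\quad dV_k=-kU_k\,d\mu,\quad U_k(x_p)=1,\quad V_k(x_q)=0.
\]
Solving from the right shows that $U_k$ and $V_k$ are nonnegative and
nonincreasing. By \eqref{hom} they tend to $\cosh k(\ell-x)/\cosh k\ell$
and $\sinh k(\ell-x)/\cosh k\ell$. For $x<y$, monotonicity gives
\[
U_k(x)\ge k(\nu(y)-\nu(x))V_k(y),\qquad
V_k(x)\ge k(\mu(y)-\mu(x))U_k(y).
\]
Applying these two or three times, we get $U_k,V_k\le C_\eps k^{-2}$ on
$x\ge\eps$, for large $n$ and all $k$. We may therefore pass to the
limit termwise. Letting $\ell\to\infty$ slowly enough with $n$, and
choosing the constant in $H[B]$, we obtain
\[
(\tilde u+i\tilde v)(w)\to2\sum_ke^{-kw}=\frac1{\sinh w},
\qquad H[B](w)\to\Re\coth w,
\]
locally uniformly in $\Re w>0$, $|\Im w|<\pi$.

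Let $R$ be the closed rectangle $|t|\le\pi/2$ between line $p$ and the
last line to the left of $x=1$. On its right side $H[B]\le2$ for large
$n$, since $\Re\coth(1+it)\le\coth1<2$. By the properties above,
$H[B]\le2$ on all of $\partial R$.

\emph{Step 2: matching at $z$.}
For $w=\frac1{20}+is$ with $|s|\le\frac1{10}$ we have
\[
|1/\sinh w|<20,\qquad \Re\coth w>3,\qquad \Re(1/\sinh w)>0.
\]
The ratio of the imaginary and real parts of $1/\sinh w$ is
$-\coth(\frac1{20})\tan s$, whose range contains $[-2,2]$. So for large
$n$ the ratio $\tilde v/\tilde u$ takes every value in $[-1,1]$ on this
segment. After a vertical translation of $F$ we may thus assume that $z$
lies on the segment and that $F(z)=\lambda B(z)$ with $\lambda$ real.
Note that $R\subset\DD(z,2)$.

Since $|B(z)|\le20$, the failure of \eqref{grad-eq} gives
$\lambda^2>H(z)-\min_RH$. Put $D=H-\lambda^2H[B]$ and $c=D(z)$. On
$\partial R$,
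\begin{equation}\label{above}
D\ge\min_RH-2\lambda^2>H(z)-3\lambda^2\ge c.
\end{equation}

\emph{Step 3: the saddle.}
Suppose that $z$ lies in an up-column; for a down-column exchange $u$
and $v$. Let $I$ be the horizontal segment through $z$ across the
column. Along $I$ we have $u=\lambda\tilde u\ne0$, so that
\[
D=c,\qquad \dot D=2u(v-\lambda\tilde v).
\]
Here $v-\lambda\tilde v$ is affine and vanishes at $z$. We may assume
that its slope is nonzero. Otherwise add to $F$ a small multiple of
\eqref{linear}, shifted by a constant so as to vanish at $z$; this keeps
$D>c$ on $\partial R$. Thus $\dot D$ has opposite signs at the two ends
of $I$. On four short vertical arms leaving the ends of $I$, the signs
of $D-c$ alternate in cyclic order.

Apply Proposition~\ref{comp} in $R$ with the slit removed. On the slit,
$D$ is affine and exceeds $c$ at the base. Each component of $\{D<c\}$
avoids $\partial R$ by \eqref{above}, so it meets the slit, and hence
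contains its tip. Each component of $\{D>c\}$ meets $\partial R$ or the
slit, and hence contains $\partial R$. So both sets are connected.

Join the two positive arms within $\{D>c\}$. Together with $I$ this
gives a Jordan curve in $\{D\ge c\}$ which separates the two negative
arms near $I$. This contradicts the connectedness of $\{D<c\}$.
\end{proof}

\begin{corollary}\label{compact}
Assume balance. Let $F_n$ be s-holomorphic in domains which eventually
contain each compact subset of a domain $\Om\ni z_0$. Suppose that
$H_n=H[F_n]\ge0$ and that $H_n(z_0)$ is bounded. Then along a
subsequence $F_n\to f$ and $H_n\to\Im\int f^2dz$ locally uniformly in
$\Om$, with $f$ holomorphic.
\end{corollary}

\begin{proof}
By \eqref{dH} and \eqref{grad-eq}, on compact sets we have
$|dH_n|\le CH_n\,(|d\mu|+|d\nu|+|dt|)$. Gronwall's inequality along
rectilinear paths bounds $H_n$ locally, and \eqref{grad-eq} then bounds
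$F_n$.

For the vertical derivative we use the reflection argument of
\cite[\S3.4]{GT}. By \eqref{ode}, the values of $u$ in up-columns satisfy
\[
\delta_j\ddot f_j+\frac{f_{j+2}-f_j}{\delta_{j+1}}
+\frac{f_{j-2}-f_j}{\delta_{j-1}}=0,
\]
an equation which obeys the maximum principle. Let $y+it$ lie in an
up-column, and let $|F_n|\le C$ on $\DD(y+it,2r)$. The function
$Q(x)=2\int_y^x(\mu-\mu(y))\,d\nu$ is nonnegative and tends to
$(x-y)^2$. As functions of $(x,s)$, both
\[
\pm\big(u(x,t+s)-u(x,t-s)\big)\quad\text{and}\quad
4Cr^{-2}\big(Q(x)+s(2r-s)\big)
\]
solve the equation. The second dominates the first at $s=0$, at $s=r$,
and in the up-columns nearest to $y\pm r$. So it dominates in between,
which gives $|\dot u(y,t)|\le4C/r$. By interpolation, $\dot u$ is also
locally bounded in down-columns. The same argument applies to $v$.

Now \eqref{CR} bounds horizontal increments of $F_n$ by a constant times
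those of $\mu_n+\nu_n$. Hence a subsequence converges locally uniformly.
In the limit \eqref{CR} becomes the Cauchy--Riemann system, in the sense
of distributions, and \eqref{dH} becomes $\Im(f^2dz)$.
\end{proof}

\subsection{A boundary estimate}
The following weak Beurling estimate is proved with a barrier placed
across a curve, as in Serrin's proof of the planar Harnack inequality
\cite{Se}.

\begin{lemma}\label{beur}
Assume balance. Let $F_n$ be s-holomorphic in $\Om_n$, and let
$W_n=\sigma H[F_n]+c_n$ with $\sigma=\pm1$ and $c_n\in\RR$. Fix $z$ and
$0<d<r$ with $\DD(z,d)\not\subset\ol{\Om_n}$. Let $G_n$ be a component
of $\{w\in\ol{\Om_n}\cap\DD(z,r):W_n(w)>0\}$ on which $W_n\le1$.

Suppose that $G_n$ meets $\partial\Om_n$ only in caps which $F_n$ fits
and at whose endpoints $W_n\le0$, these caps being white if $\sigma=1$
and black if $\sigma=-1$. Then, with absolute constants $C,\beta>0$,
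\[
\limsup_{n\to\infty}\ \sup_{G_n\cap\DD(z,d)}W_n\le C(d/r)^\beta.
\]
\end{lemma}

\begin{proof}
Let $m(s)$ be the left side with $s$ in place of $d$, an empty supremum
being $0$. It suffices to find an absolute $c>0$ such that
$m(s/10)\le(1-c)m(3s)$ for $10d\le s\le r/3$. Normalize so that $z=0$
and $s=1$, and write $m=m(3)$. We may assume $m>0$.

Let $S$ be the U-shaped domain
\[
\big((\tfrac12,\tfrac34)\times(-2,2)\big)\cup
\big((-\tfrac14,\tfrac34)\times(\tfrac32,2)\big)\cup
\big((-\tfrac14,\tfrac14)\times(-1,2)\big),
\]
whose closure lies in $\DD(0,3)$. Let $\omega$ be the harmonic measure
in $S$ of the side at height $-2$, and let $2c$ be its infimum on
$\DD(0,\frac1{10})$. The set $K=\{\omega\ge c\}\cap\{t\ge-\frac32\}$ is
compact in $S$.

Suppose that, along a subsequence, there are points
$z_n\in G_n\cap\DD(0,\frac1{10})$ with $W_n(z_n)>(1-c)m+2\eps$. The
exterior of $\Om_n$ contains a path $\Gamma_n$ which runs within the
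closed unit disc from $\DD(0,\frac1{10})$ to the unit circle. We may
assume that its endpoint converges. We take the limit to be $1$, since
otherwise we rotate $S$, $\omega$ and $K$. Then $\Gamma_n$ crosses the
right leg of $S$ and separates $z_n$, within $S$, from the height
$-\frac32$.

The function $\omega$ is the imaginary part of a conformal map, whose
derivative has a holomorphic square root. So Lemma~\ref{approx} gives
$B_n$ with $-\sigma H[B_n]\to m\omega$ on $K$. Put
$D_n=W_n-\sigma H[B_n]$, and let $A_n$ be the component of
$\{D_n>(1+c)m+\eps\}$ containing $z_n$.

For large $n$, on $A_n\cap\ol{G_n}\cap K$ we have both
$W_n+m\omega>(1+c)m+\eps/2$ and $W_n\le m+\eps/2$. These force
$\omega>c$ and $W_n>0$. Hence a path in $A_n$ starting from $z_n$ could
leave $G_n\cap K$ only at height $-\frac32$, and $\Gamma_n$ prevents
this. So $A_n\subseteq G_n$. By Proposition~\ref{comp} and
Lemma~\ref{cap}, $A_n$ contains an endpoint of one of the caps in the
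statement. But $W_n\le0$ there, a contradiction.
\end{proof}

\section{The FK-observable}

\subsection{Definition}
A \emph{Dobrushin domain} $(\Om,a,b)$ is a discrete domain whose
boundary consists of two \emph{gates} $a,b$ and two arcs joining them.
Each gate is a horizontal segment crossing one column. The direction of
this column points into $\Om$ at $a$ and out of $\Om$ at $b$. The
\emph{black arc} has its endpoints and vertical segments on black lines,
and the \emph{white arc} has them on white lines. The horizontal parts
of each arc split into caps of its colour. The black arc may be a single
point, in which case the gates are the two halves of a cap or the two
sides of a slit. No other slits occur.

Sample $\xi$ on the lines inside $\Om$, using the middle description in
\eqref{three}. Draw a strand along the middle of each column, in the
direction of the column. At each point of $\xi$, cut the two adjacent
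strands and rejoin them by two U-turns. At each cap, join them by one
U-turn. This produces $L(\xi)$ loops and an interface $\gamma$ from $a$
to $b$, which has black on its left. We end $\gamma$ with a quarter turn
so that it points to the right.

If $\gamma$ passes height $t$ in column $j$, put
$\varphi_j(\xi;t)=e^{iW/2}$, where $W$ is its winding from there to its
end. Otherwise put $\varphi_j(\xi;t)=0$.

\begin{definition}\label{fk-def}
Let $\Phi_j(t)=\hat\EE[\varphi_j(\xi;t)]$. The \emph{FK-observable} is
the function $F$ obtained by affine interpolation from the real
functions
\[
f_j=\delta_j^{-1/2}e^{(-1)^ji\pi/4}\,\Phi_j,
\]
the missing component being zero on vertical sides of $\Om$.
\end{definition}

In the homogeneous case this is $\delta^{-1/2}$ times the observable of
\cite{B}.

\subsection{S-holomorphicity}

\begin{theorem}\label{fk-shol}
For all positive couplings, the FK-observable $F$ is s-holomorphic and
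fits the caps of both arcs. One can normalize $H=H[F]$ to equal $1$ at
the black vertices of the black arc and $0$ at the white vertices of the
white arc. Then $0\le H\le1$.
\end{theorem}

\begin{proof}
We use the local switching of \cite{Sm,B}. Let $j$ be even, and let
$\xi'$ be $\xi$ with a point added on line $j+1$ at height $t$. Both new
U-turns have winding $-\pi$, and every loop has winding $\pm2\pi$. Write
$\alpha=\varphi_j(\xi;t)$ and $\beta=\varphi_{j+1}(\xi;t)$. According to
the columns in which $\gamma(\xi)$ passes height $t$, we find
\[
\begin{array}{l|ccc}
&L(\xi')-L(\xi)&\varphi_j(\xi';t-)&\varphi_j(\xi';t+)\\ \hline
\text{neither}&\pm1&0&0\\
\text{only }j&-1&\alpha&\alpha\\
\text{only }j+1&-1&-i\beta&i\beta\\
\text{both, }j\text{ first}&+1&-i\beta&0\\
\text{both, }j+1\text{ first}&+1&0&\alpha=i\beta
\end{array}
\]
In the last row, the part of $\gamma$ between the two passages is closed
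into a loop by a U-turn, so its winding is $\pi\pm2\pi$. In every case
\[
(\sqrt2)^{L(\xi')}\big(\varphi_j(\xi';t+)-\varphi_j(\xi';t-)\big)
=i\sqrt2\,(\sqrt2)^{L(\xi)}\varphi_{j+1}(\xi;t).
\]
Reflection reverses windings, so for a point added on line $j$ the same
holds with $-\varphi_{j-1}$ in place of $\varphi_{j+1}$. Rotation by
$\pi$ gives both identities for odd $j$.

Within a rectangle, $\varphi_j$ changes only at points of $\xi$ on lines
$j$ and $j+1$, which have rates $\sqrt2g_j$ and $\sqrt2g_{j+1}$. Summing
the jumps by the Mecke formula for Poisson processes gives
\[
\Phi_j(t_2)-\Phi_j(t_1)
=2i\int_{t_1}^{t_2}\big(g_{j+1}\Phi_{j+1}-g_j\Phi_{j-1}\big)\,dt,
\]
a term being absent wherever its line belongs to $\partial\Om$. By
\eqref{weights}, this is \eqref{ode}.

At a cap, $\gamma$ uses both columns or neither, and it turns by $\pi$
if the cap is white and by $-\pi$ if it is black. So $|\Phi|$ is the
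same in the two columns, and $H$ has equal values at the two endpoints.
For a white cap with $\Om$ above it and centre on line $k$ we get
$\Phi_{k-1}=i\Phi_k$, that is $\sqrt{\delta_{k-1}}\,v=\sqrt{\delta_k}\,u$.
Hence $\dot H=2uv\ge0$. The sign of $uv$ is reversed if $\Om$ lies below
the cap, and also if the colour is changed. So $F$ fits all caps.

On vertical sides $uv=0$, so $H$ is constant there. At $b$ we have
$|\Phi|=1$, which gives the normalization. Since $|\Phi|\le1$, we have
$0\le H\le1$ on $\partial\Om$. Proposition~\ref{comp} with $B=0$ extends
this to $\Om$.
\end{proof}

Note that $H$ does not depend on which solution of \eqref{weights} is
used, since its horizontal increments are $\pm|\Phi_j|^2$.

\subsection{Convergence}
Let $\Om\ni z_0$ be a bounded simply connected domain with distinct
prime ends $a,b$. Let $\Om_n\ni z_0$ be uniformly bounded discrete
domains. Let $\chi$ and $\chi_n$ be the conformal maps of these domains,
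with any slit ignored, onto the unit disc, with value $0$ and positive
derivative at $z_0$. We write $(\Om_n,a_n,b_n)\to(\Om,a,b)$ if
$\chi_n^{-1}\to\chi^{-1}$ locally uniformly, $\chi_n(a_n)\to\chi(a)$ and
$\chi_n(b_n)\to\chi(b)$. This is Carath\'eodory convergence, and it
implies
$\operatorname{dist}(z,\partial\Om_n)\to\operatorname{dist}(z,\partial\Om)$
for $z\in\Om$.

We use a standard consequence of the Beurling and Koebe estimates (see
\cite[Chapter~3]{La}): there is a constant $C$ such that every path $E$
in $\ol{\Om_n}$ satisfies
\begin{equation}\label{dist}
\operatorname{diam}\chi_n(E)\le C\sqrt{\operatorname{diam}E}.
\end{equation}

\begin{theorem}\label{fk-conv}
Assume balance, and let Dobrushin domains $(\Om_n,a_n,b_n)$ converge to
$(\Om,a,b)$. Let $\phi:\Om\to\RR+i(0,1)$ be conformal, with
$\phi(a)=-\infty$ and $\phi(b)=+\infty$. Then, for suitable signs, the
FK-observables satisfy
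\[
H_n\to\Im\phi,\qquad \pm F_n\to\sqrt{\phi'}
\]
locally uniformly in $\Om$.
\end{theorem}

\begin{proof}
By Corollary~\ref{compact} it is enough to identify a subsequential
limit $H=\Im\int f^2dz$. This is harmonic, with values in $[0,1]$.

Let $\zeta$ be an interior point of the arc of the unit circle which is
the limit of the images of the white arcs. By \eqref{dist} there is
$r>0$ with the following property. If $\chi(z)$ is close enough to
$\zeta$ and $n$ is large, then no path from $z$ in
$\ol{\Om_n}\cap\DD(z,r)$ meets the black arc or a gate. If $H(z)>0$,
Lemma~\ref{beur} applies to $W_n=H_n$ and the component containing $z$.
It gives
\[
H(z)\le C\big(2\operatorname{dist}(z,\partial\Om)/r\big)^\beta,
\]
which tends to $0$ as $\chi(z)\to\zeta$. The same argument with
$W_n=1-H_n$ shows that $H$ has boundary value $1$ on the other open arc.
Hence $H=\Im\phi$ and $f^2=\phi'$.
\end{proof}

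\section{The spin-observable}

\subsection{Definition}
Let $\Om$ be a discrete domain with no slit, all of whose vertical sides
are white. Let $a$ be either the centre of a white cap or an interior
point of a vertical side. Put $a'=a$ in the first case, and let $a'$ be
the black vertex of $\Om$ next to $a$ in the second. Let $b\ne a$ be the
centre of a white cap with $\Om$ above it.

Fix a column $j$ and a height $t$, and let $z^\bullet,z^\circ$ be the
black and white vertices on the two sides. Take the random-parity
representation with sources $a'$ and $z^\bullet$. If the labelling
$\eta$ exists, extend its path by horizontal steps to a path from $a$ to
$z^\circ$. Let $W$ be the winding of this path and put
$\theta(\eta)=e^{-iW/2}$.

\begin{definition}
Let
\[
\Psi_j(t)=\EE\big[\mathbf 1\{\eta\text{ exists}\}\,
e^{-2\int h\eta}\,\theta(\eta)\big].
\]
The \emph{spin-observable} $\Fsp$ is obtained as in
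Definition~\ref{fk-def} from $\kappa\Psi_j$, where the constant
$\kappa\in\CC$ is chosen so that $u(b)=1/\sqrt2$.
\end{definition}

This choice is possible because, at $b$, the winding is deterministic
and $\eta$ exists with positive probability. In the homogeneous case
$\Fsp(b)=1$, and away from $a$ we recover the spin-observable of
\cite{B}.

\subsection{S-holomorphicity}
We reduce the spin-observable to the FK-observable. The proof adapts the
coupling of Grimmett and Janson \cite{GJ} between even subgraphs and the
FK-model. For related equivalences in the classical model see
\cite{CCK}.

\begin{theorem}\label{sp-shol}
For all positive couplings, $\Fsp$ is a nonzero real multiple of the
FK-observable of the Dobrushin domain $\Om\setminus[a,a']$ whose black
arc is the point $a'$. In particular it is s-holomorphic there.
\end{theorem}

\begin{proof}
Consider a simple path from infinity to $z^\circ$. By the secant
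homotopy of Hopf's Umlaufsatz, its winding equals the total change of
$\arg(z^\circ-w)$ as $w$ runs along it. Now take two simple paths in
$\Om$ from $a$ to $z^\circ$ with the same initial and final segments,
and prolong both backwards by the same exterior path. We see that their
windings differ by $2\pi$ times the index of their difference about
$z^\circ$.

The loops of a labelling do not surround $z^\circ$, as they are disjoint
from its path. So if two labellings differ, modulo two, by a sum of
cycles $Z$, then
\begin{equation}\label{char}
\theta(\eta+Z)=(-1)^{\operatorname{ind}(Z,z^\circ)}\theta(\eta).
\end{equation}

Let $\xi$ be a Poisson configuration with rates $2h_m$ and $J_m$. The
probability that no cut falls on $\{\eta=1\}$ is $e^{-2\int h\eta}$.
Applying the Mecke formula to the bridges gives
\[
\Psi_j(t)=\mathrm{const}\cdot\EE\Big[\sum_\eta\theta(\eta)\Big],
\]
where the sum is over subgraphs of the FK-graph of $\xi$ whose vertices
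of odd degree are $a'$ and $z^\bullet$.

Such subgraphs exist exactly when $a'$ is connected to $z^\bullet$, and
they then form a coset of the cycle space. By \eqref{char}, the sum
vanishes if some cycle surrounds $z^\circ$. Otherwise $z^\circ$ is
joined to the boundary by a dual path, and all $2^{c(\xi)}$ terms are
equal. So the sum is nonzero exactly when the outer boundary $\gamma$ of
the component of $a'$ passes between $z^\bullet$ and $z^\circ$.

In that case, follow $\gamma$ from $a$ to this passage and turn right to
$z^\circ$. Compare this path, adjusted in a fixed way near $a$, with the
path of $\eta$. Because of the dual path, their difference has index
zero about $z^\circ$. The total winding of $\gamma$ is deterministic, so
$\theta(\eta)=\mathrm{const}\cdot\varphi_j(\xi;t)$, with a constant
independent of $j$, $t$ and $\xi$. The last description in \eqref{three}
now gives $\Psi_j=\mathrm{const}\cdot\Phi_j$. The normalization at $b$
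makes the multiple real.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{sp-conv}
Assume balance, and let domains as above satisfy
$(\Om_n,a_n,b_n)\to(\Om,a,b)$. Let $\psi$ map $\Om$ conformally onto the
upper half-plane, with $\psi(a)=\infty$ and $\psi(b)=0$.
\begin{enumerate}
\item There are real constants $c_n$ such that
$c_n\Fsp_n\to\sqrt{\psi'}$ locally uniformly.
\item In the homogeneous case, suppose also that $b_n\to b$ in $\CC$,
and that $\Om_n\cap\DD(b_n,r_0)$ and $\Om\cap\DD(b,r_0)$ are upper
half-discs for some $r_0>0$. Then $\Fsp_n\to\sqrt{\psi'/\psi'(b)}$
locally uniformly, with the branch equal to $1$ at $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorems~\ref{fk-shol} and~\ref{sp-shol}, we can take
$H_n=H[\Fsp_n]$ to be nonnegative and zero at all white boundary
vertices. We claim that for each $\eps>0$ there is $C_\eps$ such that,
for large $n$,
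\begin{equation}\label{carl}
H_n(w)\le C_\eps H_n(z_0)\quad\text{whenever }|\chi_n(w)-\chi(a)|\ge\eps.
\end{equation}
If not, then along a subsequence there are such points $w_n$ with
$M_n=H_n(w_n)>0$ and $H_n(z_0)/M_n\to0$. By Corollary~\ref{compact} and
the minimum principle, $H_n/M_n\to0$ locally uniformly.

By Proposition~\ref{comp} and Lemma~\ref{cap}, a path $\Gamma_n$ in
$\{H_n>M_n/2\}$ joins $w_n$ to a gate. Its image under $\chi_n$ has
diameter at least $\eps/2$ and approaches the unit circle uniformly.
Along a further subsequence, this image crosses a fixed sector $\Sigma$
of the disc, whose closure we may take not to contain $\chi(a)$.

Take $z$ with $\chi(z)$ on the bisector of $\Sigma$ and
$|\chi(z)|\ge\frac12$. Put $W_n=1-2H_n/M_n$, and let $G_n$ be the
component of $\{W_n>0\}\cap\DD(z,r)$ containing $z$. By \eqref{dist} we
can fix $r$, independently of $z$, so that $\chi_n(G_n)\subset\Sigma$
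for large $n$. Since $G_n$ avoids $\Gamma_n$, it does not meet
$\partial\Om_n$. Lemma~\ref{beur} gives
\[
1=\lim_nW_n(z)\le C\big(2\operatorname{dist}(z,\partial\Om)/r\big)^\beta.
\]
This is false for $z$ near the boundary, so \eqref{carl} holds.

Since $H_n(b_n)>0$, it follows that $H_n(z_0)>0$. Choose $c_n>0$ with
$c_n^2H_n(z_0)=\Im\psi(z_0)$. Corollary~\ref{compact} applies to
$c_n\Fsp_n$. By \eqref{carl} and Lemma~\ref{beur}, used as in the proof
of Theorem~\ref{fk-conv}, each subsequential limit of $c_n^2H_n$ is a
positive harmonic function with zero boundary values away from $a$. It
is therefore $\Im\psi$. Claim (1) follows on adjusting the signs of
$c_n$.

(2) Keep $c_n>0$, and translate so that $b_n=b=0$. For small $\eps>0$
define $\alpha_\pm>0$ by $2\alpha_\pm^2=\psi'(0)\pm\eps$. Let $B^\pm$ be
the s-holomorphic functions with components
\[
u=\alpha_\pm\mp(\nu(x)+t),\qquad v=\alpha_\pm\pm(\mu(x)-t).
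\]
They fit the white caps near $0$. Across the cap centred at $k\delta$,
the increment of $H[B^\pm]$ is $\pm4\alpha_\pm k\delta^2$. So we may
normalize $H[B^\pm]=\pm2\alpha_\pm(x^2-\delta^2/4)$ at the white
vertices on the real axis. Thus
\begin{equation}\label{sand}
H[B^-]\le c_n^2H_n\le H[B^+]
\end{equation}
at the white boundary vertices near $0$.

The limits of $H[B^\pm]$ and $c_n^2H_n$ are, respectively,
\[
\pm2\alpha_\pm x^2+\big(\psi'(0)\pm\eps+O(|z|)\big)t
\quad\text{and}\quad\big(\psi'(0)+O(|z|)\big)t.
\]
By \eqref{carl} and Lemma~\ref{beur}, the convergence is uniform up to
the boundary near $0$. So for a small fixed $r$ and large $n$,
\eqref{sand} holds on the closed semicircle $|z|=r$. By
Proposition~\ref{comp} and Lemma~\ref{cap} it then holds in the
half-disc. At $0$ it reads
$\delta\alpha_-^2\le\delta c_n^2/2\le\delta\alpha_+^2$. Hence
$c_n^2\to\psi'(0)$, and every subsequential limit of $\Fsp_n$ is
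$\pm\sqrt{\psi'/\psi'(0)}$.

It remains to find the sign. In the homogeneous case, rescaling shows
that \eqref{grad-eq} holds for all radii above a fixed multiple of
$\delta$. Also $\delta f_j^2$ is an increment of $H_n$, which is bounded
near $0$. Together these give $|\Fsp_n(x+it)|\le Ct^{-1/2}$ near $0$. On
the real axis near $0$ we have $u\ge0$, because the winding from $a$ is
the same at all these caps. The form $u\,d\mu-v\,dt$ is closed by
\eqref{CR}, so integrating around a rectangle gives
\[
\int_{-r}^ru(x,s)\,d\mu(x)\ge-C\sqrt s.
\]
Letting $n\to\infty$ and then $s\to0$ excludes the minus sign.
\end{proof}

\section{Necessity of balance}

\subsection{General chains}

\begin{theorem}\label{nec}
Suppose that the widths of the columns tend to zero locally uniformly.
For each disc with two marked boundary points, fix Dobrushin domains
converging to it, and consider their FK-observables.
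\begin{enumerate}
\item If $H_n\to\Im\phi$ locally uniformly for every marked disc, then
the sequence is balanced for some choice of the weights.
\item If, for a given choice of the weights, $F_n^2\to\phi'$ locally
uniformly for every marked disc, then the sequence is balanced for that
choice.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For small real $\lambda\ne0$ put
\[
p_\lambda(z)=\Re\frac{z}{1-\lambda z}=x+\lambda(x^2-t^2)+O(\lambda^2),
\]
the error being uniform on bounded sets. The function
$1+2\lambda p_\lambda$ is the Poisson kernel of $\DD(0,1/|\lambda|)$
with pole at $1/\lambda$. Shrink the black or the white arc to this
pole, rescale, and use a diagonal argument. This shows that both
$p_\lambda$ and $-p_\lambda$ are locally uniform limits in this disc of
functions $H[\tilde F_n]$ with $\tilde F_n$ s-holomorphic. By
Proposition~\ref{comp}, for any s-holomorphic $B_n$, the functions
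$p_\lambda\pm H[B_n]$ obey the maximum and minimum principles up to an
error $o(1)$, on rectangles within a fixed compact subset of the disc.

Fix $\ell\ge1$. Let $m_n$ be $\mu_n$ or $\nu_n$, rescaled affinely so
that $m_n(\pm\ell)=\pm\ell$. Since $-\mu_n$ and $\nu_n$ are of the form
$H[B]$ with $B$ constant, the principles apply to $p_\lambda-m_n$ on
$[-\ell,\ell]\times[-1,1]$.

Suppose that $\max(x-m_n(x))\ge\eps$ along a subsequence, and take
$\lambda>0$ small. On the vertical sides $p_\lambda-m_n=O(\lambda)$,
while its maximum on $t=0$ is at least $\eps-O(\lambda)$. Its values at
$t=\pm1$ are smaller than those at $t=0$ by $\lambda-O(\lambda^2)$. This
violates the maximum principle. Likewise $\min(x-m_n(x))\le-\eps$ is
excluded by taking $\lambda<0$. Hence $m_n(x)\to x$.

Now choose the weights so that $\mu_n(1)=\nu_n(1)$, and call this value
$s_n$. We have shown that the weights $\delta_j/s_n$ are balanced, and
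it remains to show that $s_n\to1$. If not, there is $s$ such that
$s_n\ge s>1$ or $s_n\le s<1$ along a subsequence.

Apply Lemma~\ref{approx} with the weights $\delta_j/s_n$, and then
stretch time by $s_n$. This gives functions $B_n$, s-holomorphic for the
weights $\delta_j$, with
\[
H[B_n](x+it)=p_{s\lambda}(x+it/s_n)+o(1)
\]
on the rectangle $|x|\le1$, $|t|\le\min(1,s_n)$. There
\[
p_\lambda-H[B_n]
=\lambda\big[(1-s)x^2+(s/s_n^2-1)t^2\big]+O(\lambda^2)+o(1).
\]
The bracket vanishes at the centre. On the boundary of the rectangle it
has constant sign and is bounded away from zero, uniformly in $n$. For
small $\lambda$ this is a contradiction.

(2) Fix $y\in\RR$. Translating a marked disc, we can arrange that the
components $u,v$ of $\sqrt{\phi'}$ satisfy $\dot u\dot v\ne0$ at $y$.
Choose signs so that $F_n\to\sqrt{\phi'}$ near $y$. For small $s>0$ and
$y_1<y_2$ near $y$, equation \eqref{CR} gives
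\begin{align*}
\int_{y_1}^{y_2}\big(v_n(x,s)-v_n(x,0)\big)\,d\nu_n
&=\int_0^s\big(u_n(y_2,t)-u_n(y_1,t)\big)\,dt\\
&\to\int_{y_1}^{y_2}\big(v(x,s)-v(x,0)\big)\,dx.
\end{align*}
The first integrand tends uniformly to a continuous function without
zeros. Hence $d\nu_n\to dx$ weakly near $y$. The same argument applies
to $\mu_n$.
\end{proof}

\subsection{Stationary chains}
Let $(h_m,J_m)_{m\in\ZZ}$ be stationary and ergodic, with shift $T$. By
\emph{scaling with velocity} $c>0$ we mean the sequence of chains with
couplings $ng_k/c$ and positions $x_k=k/(2n)$.

We use a theorem of Schmidt \cite{Sc} (see also \cite{Br}): if the laws
of the sums $\sum_{m<n}X\circ T^m$ are tight, then $X=Y\circ T-Y$ for
some measurable real $Y$.

\begin{theorem}\label{erg}
Under scaling with velocity $c$, the conclusion of
Theorem~\ref{fk-conv} holds almost surely, for suitable weights, if
there is a positive stationary sequence $U_m=U_0\circ T^m$ with
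\[
\frac{U_{m+1}}{U_m}=\frac{J_m^2}{h_{m+1}^2},\qquad
\EE[U_0]\;\EE\Big[\frac1{J_0^2U_0}\Big]=\frac4{c^2}.
\]
Otherwise it almost surely fails for every choice of weights.
\end{theorem}

\begin{proof}
By Theorems~\ref{fk-conv} and~\ref{nec} we must decide when the weights
can be chosen balanced. Write $U_m=\delta_{2m}$ and $V_m=\delta_{2m+1}$
for weights of the unscaled chain. Then \eqref{weights} says that
$U_{m+1}/U_m=J_m^2/h_{m+1}^2$ and $V_m=1/(4J_m^2U_m)$. Balance means
that, for some $\lambda_n>0$ and all bounded intervals $I$,
\begin{equation}\label{lln}
\frac{c\lambda_n}{n}\sum_{m\in nI}U_m\to|I|,\qquad
\frac{c}{\lambda_nn}\sum_{m\in nI}V_m\to|I|.
\end{equation}
If $U$ can be chosen stationary, the ergodic theorem shows that
\eqref{lln} is equivalent to $c^2\EE[U_0]\EE[V_0]=1$.

The event \eqref{lln} is shift-invariant. So it remains to show that $U$
can be chosen stationary when \eqref{lln} holds almost surely. Put
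\[
\alpha_n=\frac{nU_0}{U_0+\dots+U_{n-1}},\qquad
\beta_n=\frac{nV_0}{V_0+\dots+V_{n-1}}.
\]
These depend only on the couplings. By \eqref{lln}, uniformly in
$0\le m\le n$,
\begin{equation}\label{shift}
\alpha_n\circ T^m=(1+o(1))\,\frac{nU_m}{U_0+\dots+U_{n-1}}.
\end{equation}
The average over $0\le m<n$ tends to $1$, so the proportion of these $m$
with $\alpha_n\circ T^m>K$ is at most $1/K+o(1)$. Taking expectations,
$\limsup_n\mathbb P(\alpha_n>K)\le1/K$. The same holds for $\beta_n$.

Since $\alpha_n\beta_n\to c^2/(4J_0^2)>0$, the sequence $\log\alpha_n$
is tight. By \eqref{shift} with $m=0$ and $m=n$, so is
\[
\log(U_n/U_0)=2\sum_{0\le m<n}\log(J_m/h_{m+1}).
\]
Schmidt's theorem now provides a stationary choice of $U$.
\end{proof}

\section{Discussion}

\subsection{Examples}
\emph{Periodic chains} have the conformal limits, for some velocity,
exactly when $\prod J_m=\prod h_m$ over a period. The formula for $c$ is
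then analogous to a constant computed in \cite{CHM}.

For \emph{Sturmian chains}, fix an irrational $\alpha\in(0,1)$, a phase
$\vartheta$, and real numbers $\ell\ne0$ and $h>0$. Put $h_m=h$. Let
$J_m=he^{(1-\alpha)\ell}$ if the fractional part $\{m\alpha+\vartheta\}$
is at least $1-\alpha$, and $J_m=he^{-\alpha\ell}$ otherwise. The
Fibonacci chain is the case $\alpha=(\sqrt5-1)/2$. We can take
$U_m=e^{-2\ell\{m\alpha+\vartheta\}}$. By equidistribution, \eqref{lln}
holds for every $\vartheta$ and $\ell$, with $c=2h\ell/\sinh\ell$. See
\cite{HGB} for a renormalization calculation of such velocities.

For the \emph{locally correlated disorder} $h_m=J_m$ of \cite{HLVV},
take $U_m=J_m^{-2}$. The conformal limits hold for some velocity exactly
when $\EE[J_0^{-2}]<\infty$, and then $c=2\,\EE[J_0^{-2}]^{-1/2}$.

For \emph{independent disorder}, let $(h_m)$ and $(J_m)$ be independent
i.i.d.\ sequences, not both deterministic. Then $\log(U_n/U_0)$ is a
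nondegenerate random walk, which is not tight. So the conformal limit of
the FK-observable fails for every velocity, however weak the disorder.

\subsection{Interfaces and other limits}
Our theorems concern the observables. We have not proved that the
interfaces of balanced chains converge to SLE, which would also require
tightness of the curves. If $\mu_n$ and $\nu_n$ have nonlinear limits,
then \eqref{CR} formally becomes the equation of a Krein string in the
variable $x$. It would be interesting to know whether the observables
converge in that generality, particularly when the limiting measures are
mutually singular.

\end{document}
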